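\documentclass{amsart}
\usepackage{amssymb,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\iN}{\mathcal{N}}
\newcommand{\iM}{\mathcal{M}}
\newcommand{\iH}{\mathcal{H}}
\newcommand{\iI}{\mathcal{I}}
\newcommand{\iJ}{\mathcal{J}}
\newcommand{\iR}{\mathcal{R}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
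\newcommand{\Ent}{\mathbf{H}}
\newcommand{\Inf}{\mathbf{I}}
\newcommand{\dn}{{\downarrow}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Covering by Hausdorff nullsets]{Covering by Hausdorff nullsets when $\cov(\iN)$, $\dd$ and $\non(\iN)$ are prescribed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M.~Elekes and J.~Stepr\=ans answered a question of D.~H.~Fremlin with a model in which $\cov(\iN)=\dd=\non(\iN)=\om_1$, while $\cc=\om_2$ sets of $r$-dimensional Hausdorff measure zero are needed to cover $\RR^n$. We show that $\cov(\iN)$, $\dd$ and $\non(\iN)$ can be any three uncountable regular cardinals, in any order, and that the continuum can be arbitrarily large. In our models $\cc$ nullsets are needed for every Hausdorff measure whose gauge satisfies $h(a)/a^n\to\infty$ as $a\to0$. This range of gauges is optimal.

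Over a model of $GCH$ we determine exactly which regular values of $\bb$, $\cov(\iN)$, $\dd$, $\non(\iN)$, and which values of $\cc$, occur in ccc extensions with this property. As an application we extend the answer to a question of P.~Humke and M.~Laczkovich to all such gauges.
\end{abstract}

\maketitle

\section{Introduction}

We write $\iN$ and $\iM$ for the null and the meagre ideals, $\lambda$ for the usual measure on $2^\om$, and $n$ for a positive integer.

\begin{definition}
A \emph{gauge} is a continuous non-decreasing function $h\colon[0,\infty)\to[0,\infty)$ vanishing exactly at $0$. The associated \emph{Hausdorff measure} of $H\subset\RR^n$ is
\[
\iH^h(H)=\lim_{a\to0+}\inf\Big\{\sum_{k\in\om}h(\diam A_k): H\subset\bigcup_{k\in\om}A_k,\ \forall k\ \diam A_k\le a\Big\}.
\]
Let $\iN^h_n=\{H\subset\RR^n:\iH^h(H)=0\}$. If $h(a)=a^r$ with $0<r<n$, we write $\iN^r_n$. We call $h$ \emph{$n$-large} if $\lim_{a\to0+}h(a)/a^n=\infty$.
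\end{definition}

Fremlin \cite[534B]{Fr} proved that $\cov(\iN)\le\cov(\iN^r_n)\le\non(\iM)$, and asked whether the first inequality can be strict. (See \cite{BJ} for the cardinals of the Cicho\'n Diagram.) Elekes and Stepr\=ans showed that it can, by iterating a forcing of Zapletal \cite{Za} with countable support.

\begin{theorem}[{\cite[Theorem 3.2]{ES}}]\label{t:ES}
Consistently, $\cov(\iN)=\dd=\non(\iN)=\om_1$ and $\cov(\iN^r_n)=\cc=\om_2$.
\end{theorem}

Since then Goto has separated many invariants belonging to different gauges \cite{G1}, and has proved that for the power gauges on the Cantor space the covering number and the uniformity do not depend on the exponent in $(0,1)$ \cite{G2}. For a Hausdorff covering number above all of $\cov(\iN)$, $\dd$ and $\non(\iN)$, Theorem \ref{t:ES} is the strongest result we know of in the literature; it is also the one quoted in the recent paper \cite{ZNV}.

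\begin{question}\label{q}
Which cardinals can replace $\om_1$ and $\om_2$ in Theorem \ref{t:ES}? Can the three small invariants be prescribed separately? Which gauges can replace $a^r$?
\end{question}

The usual methods do not settle this. Countable support iterations give $\cc\le\om_2$. Finite support iterations whose length has uncountable cofinality give $\non(\iM)\le\cov(\iM)$, and so $\cov(\iN^r_n)\le\dd$. Creature constructions such as \cite{FGKS} allow a large continuum, but keep $\cov(\iN)=\dd=\om_1$.

In Theorem \ref{t:main} below we answer Question \ref{q} for regular values. In particular, if $\theta_1,\theta_2,\theta_3$ are \emph{any} uncountable regular cardinals and $\ka=\ka^{<\theta_3}$ is at least as large as each of them, then in some ccc extension
\[
\cov(\iN)=\theta_1,\qquad\dd=\theta_2,\qquad\non(\iN)=\theta_3,\qquad\cov(\iN^h_n)=\cc=\ka
\]
for every $n$ and every $n$-large gauge $h$ of the extension. The theorem also prescribes $\bb$. In Section \ref{s:further} we show that no further gauge can be allowed when $\theta_1<\ka$, and that under $GCH$ the relations between the cardinals assumed in Theorem \ref{t:main} are necessary.

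Our forcing is the algebra of Baire sets modulo those that are null for a generically chosen measure. The use of randomness in place of direct limits is close in spirit to Brendle's shattered iterations \cite{Br}. Dominating reals are added along a partial order, following Hechler \cite{He}, and the invariants are controlled through products of regular cardinals, as in \cite{GKMS}. The main difficulty is to put many reals into one Lebesgue nullset without making them null for a given Hausdorff measure. This is done in Lemma \ref{l:capture}.

\section{A ccc $\sigma$-ideal}

The forcing depends on a structure that lists the reals to be added. Roughly speaking, a random node $t$ will give a random real over the set of nodes $E_t$. A Hausdorff node $t$ will give a dominating real over the nodes below it, and a real avoiding Hausdorff nullsets coded by $E_t$. A null node $N$ will make the reals coded by $D_N$ Lebesgue null.

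\begin{definition}
A \emph{frame} consists of the following data.
\begin{itemize}
\item A set $T$, divided into \emph{random}, \emph{Hausdorff} and \emph{null} nodes, with a well-founded strict partial order $<$.
\item A partition of the random nodes into countably infinite \emph{classes}. Every other node forms a class by itself. The class of $t$ is denoted by $[t]$.
\item Sets $D_N\subset T\setminus\{N\}$ for the null nodes $N$, and sets $E_t\subset T\setminus[t]$, depending only on $[t]$, for the other nodes $t$.
\end{itemize}
We require:
\begin{enumerate}[(F1)]
\item Every permutation of $T$ that maps each class onto itself preserves $<$ and each of the sets $D_N$ and $E_t$.
\item If $t$ is random and $N\in E_t$ is null, then $t\notin D_N$.
\item Every null node $N$ is either \emph{wide}, meaning that no $y\in D_N$ satisfies $N<y$, or else has the property that $N\in E_t$ implies $D_N\subset E_t$ for all Hausdorff nodes $t$.
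\end{enumerate}
\end{definition}

Fix a frame. A set $A\subset T$ is \emph{closed} if it is a downward closed union of classes. For example, $\dn t=\{y:y<t\}$ is closed for every Hausdorff node $t$. Put $\overline A=A\times\om$.

The elements of $\overline T$ are called \emph{coordinates}. The possible values of $(t,l)$ are the binary strings of length one if $t$ is random, the non-empty finite binary strings if $t$ is Hausdorff, and the clopen subsets of $2^\om$ if $t$ is null. For $G\subset\overline T$ let $X_G$ be the product of the corresponding countable discrete spaces, and let $X=X_{\overline T}$. A \emph{Baire} set or function on $X$ is one that depends in a Borel way on countably many coordinates. It is \emph{supported in} $A$ if these can be chosen in $\overline A$. In generic extensions such objects are reinterpreted by their codes.

A \emph{block} on a finite set $G\subset\overline T$ is a finitely supported probability measure $\rho$ on $X_G$ under which each string coordinate has constant length. We treat sets of coordinates as random variables. Entropy and mutual information are denoted by $\Ent$ and $\Inf$, and logarithms are to base $2$; see \cite{CT}. If $Y\subset G$ consists of string coordinates and $Z\subset G\setminus Y$, let
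\[
\delta_\rho(Y|Z)=(\text{total length of the strings in }Y)-\Ent_\rho(Y|Z).
\]
For sets not contained in $G$ we first intersect with $G$. By the basic properties of entropy, $\delta$ is non-negative, increasing in $Y$ and in $Z$, superadditive in $Y$, convex in $\rho$, and additive under products of blocks. Moreover,
\begin{equation}\label{e:info}
\delta_\rho(Y|Z\cup\{v\})=\delta_\rho(Y|Z)+\Inf_\rho(v;Y|Z).
\end{equation}

\begin{definition}
A \emph{state} is a tuple $s=(u,F,\eps,(f_t))$, where $u\subset T$ and $F\subset\overline u$ are finite, $0<\eps\le1$, and for each Hausdorff $t\in u$ the function $f_t\colon X\to\om^\om$ is Baire, is supported in $\dn t$, and does not depend on the coordinates in $F$. It is an \emph{$A$-state} if $u\subset A$. For closed $A$ let $s|A=(u\cap A,F\cap\overline A,\eps,(f_t)_{t\in u\cap A})$. Let $s_\emptyset$ be the state with $u=\emptyset$ and $\eps=1$.
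\end{definition}

\begin{definition}
Let $s$ and $s'=(u',F',\eps',(f'_t))$ be states with $u\subset u'$, $F\subset F'$ and $\eps'\le\eps$. A block $\rho$ on $G=F'\setminus F$ is a \emph{step} $\rho\colon s\to s'$ if every random $t\in u$ satisfies
\begin{enumerate}[(S1)]
\item $\delta_\rho\big(\overline{[t]\cap u}\,\big|\,\overline{E_t}\big)\le\eps-\eps'$,
\end{enumerate}
and every Hausdorff $t\in u$ satisfies
\begin{enumerate}[(S1)]
\setcounter{enumi}{1}
\item $\delta_\rho\big(\{t\}\times\{0,\dots,l\}\,\big|\,\overline{E_t}\big)\le(\eps-\eps')(l+1)$ for all $l\in\om$;
\item $f'_t(x)\ge f_t(x)$ pointwise whenever $x|G\in\supp\rho$;
\item if $(t,l)\in G$, then $\CC(\dn t,s'|\dn t)$ forces that
\[
(\rho\otimes\dot\nu)\{x:f_t(x)(l)>|x(t,l)|\}\le\eps2^{-l}.
\]
\end{enumerate}
Here, for a closed set $A$ and an $A$-state $s$, the forcing $\CC(A,s)$ consists of the pairs $(\rho,s')$ such that $s'$ is an $A$-state and $\rho\colon s\to s'$. The extensions of $(\rho,s')$ are the conditions $(\rho\otimes\sigma,s'')$ with $\sigma\colon s'\to s''$. The name $\dot\nu$ denotes the probability measure on $X_{\overline A\setminus F}$ that has the blocks of the generic filter as marginals. A coordinate occurring in none of these blocks gets a constant value; Lemma \ref{l:basic}(d) will show that there are no such coordinates.
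\end{definition}

This is a recursion on the largest rank of a node in $u$, since (S4) only involves steps between $\dn t$-states. The order is transitive by Lemma \ref{l:basic}(a), which is proved along the same recursion. We say that $s$ \emph{forces} a statement if $\CC(T,s)$ does, and that a step is \emph{in} $A$ if $G\subset\overline A$.

\begin{lemma}\label{l:basic}
\begin{enumerate}[\upshape(a)]
\item If $\rho\colon s\to s'$ and $\sigma\colon s'\to s''$, then $\rho\otimes\sigma\colon s\to s''$. Thus $\CC(A,s)$ below $(\rho,s')$ is a copy of $\CC(A,s')$, and its generic measure corresponds to $\rho\otimes\dot\nu$.
\item For closed $A$, restriction is a forcing projection from $\CC(T,s)$ to $\CC(A,s|A)$. In particular, statements about the marginal of $\dot\nu$ on $\overline A$ can be decided by steps in $A$.
\item If $G$ contains no string coordinate of a node of $u$, then \textup{(S1), (S2)} and \textup{(S4)} hold automatically. We call such steps \emph{free}.
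\item If $(t,l)\notin F$, then there is a step from $s$ of the form $\rho\otimes\sigma$, where $\rho$ involves only nodes below $t$ and $\sigma$ is a block on $\{(t,l)\}$. For Hausdorff $t$ we can take $\sigma$ uniform on $2^m$ for any sufficiently large $m$. Otherwise $\rho$ can be empty, and $\sigma$ can be a fair bit if $t$ is random, and any block if $t$ is null.
\end{enumerate}
\end{lemma}

\begin{proof}
Two observations will be used repeatedly. If $\rho\colon s\to s'$ and $A$ is closed, then the marginal $\rho|A$ is a step $s|A\to s'|A$, since $\delta$ is monotone and $\dn t\subset A$ for $t\in A$. Also, (S3) can always be arranged by letting $f'_t$ be the maximum of the functions obtained from $f_t$ by substituting an element of $\supp\rho$ for $x|G$.

(a) Additivity and monotonicity of $\delta$ give (S1) and (S2), and (S3) is clear. For a coordinate of $\sigma$, (S4) follows from (S4) for $\sigma$ and (S3) for $\rho$. For a coordinate $(t,l)$ of $\rho$, the inequality in (S4) is forced in particular by the condition $(\sigma|\dn t,s''|\dn t)$. By the induction hypothesis for $\dn t$-states, this is the required statement.

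(b) Let $\sigma\colon s|A\to s^A$ be a step between $A$-states. Add to $s^A$ the nodes and coordinates of $s$ outside $A$, updating their functions $f_t$ as above. This gives a state $s'$ with $\sigma\colon s\to s'$ and $s'|A=s^A$. Applied to the state of an arbitrary condition, this is the projection property.

(c) is immediate.

(d) By a free step with empty block we may assume $t\in u$. An independent uniform string changes none of the quantities in (S1) and (S2). So only (S4) needs attention, and only if $t$ is Hausdorff. By (b), take a step $\rho$ in $\dn t$ whose target forces $(\rho\otimes\dot\nu)\{x:f_t(x)(l)>m_0\}\le\eps2^{-l}$ for some $m_0$. Then every $m>m_0$ works.
\end{proof}

By (F1), a permutation $\gamma$ of $T$ that maps each class onto itself acts on coordinates, blocks and states, and it takes steps to steps. It moves random nodes only.

\begin{lemma}\label{l:sym}
Let $\gamma$ be such a permutation, of finite order.
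\begin{enumerate}[\upshape(a)]
\item From every state $s$ there is a step to a $\gamma$-invariant state whose block consists of independent fair bits on $\bigcup_i\gamma^iF\setminus F$.
\item If $\rho\colon s\to s'$ and $s,s'$ are $\gamma$-invariant, then the average of the blocks $\gamma^i\rho$ is also a step $s\to s'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), replace $u$ and $F$ by the unions of their images, update each $f_t$, and then take the maximum of its images. For (b), each $\gamma^i\rho$ is a step $s\to s'$, and (S1)--(S4) are preserved by averaging.
\end{proof}

The forcing $\CC=\CC(T,s_\emptyset)$ need not preserve cardinals. We only use it to define an ideal.

\begin{definition}
Let $\iJ$ be the proper $\sigma$-ideal of those Baire sets $b\subset X$ for which $\CC$ forces $\dot\nu(b)=0$. Let $\BB$ be the algebra of Baire sets modulo $\iJ$.
\end{definition}

\begin{lemma}\label{l:ccc}
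$\BB$ is ccc.
\end{lemma}

\begin{proof}
Suppose that the sets $b_\xi\notin\iJ$, $\xi<\om_1$, have pairwise intersections in $\iJ$. Choose $(\pi_\xi,s_\xi)\in\CC$ such that $s_\xi$ forces $(\pi_\xi\otimes\dot\nu)(b_\xi)>\beta$. After thinning out, $\beta>0$ does not depend on $\xi$, the sets $u_\xi$ form a $\Delta$-system with root $u_*$, and $F_*=F_\xi\cap\overline{u_*}$ does not depend on $\xi$. Let $P_*$ and $P_\xi$ be the projections of $\supp\pi_\xi$ to $F_*$ and to $F_\xi\setminus F_*$. We may also assume that $P_*$ and $K=|P_*|\,|P_\xi|$ do not depend on $\xi$.

Fix an integer $L>K/\beta$, and let $\pi$ be uniform on $P_*\times\prod_{\xi<L}P_\xi$. Form a state $s$ from the $s_\xi$, $\xi<L$, as follows. Take the unions of the $u_\xi$ and of the $F_\xi$, and the least $\eps_\xi$. Let $f_t$ be the maximum of all functions obtained from the $f^\xi_t$ by substituting an element of $\supp\pi$.

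Then $\pi\colon s_\emptyset\to s$ is a free step. So is $\sigma_\xi\colon s_\xi\to s$, where $\sigma_\xi$ is uniform on $\prod_{\zeta<L,\,\zeta\ne\xi}P_\zeta$. Since $\pi_\xi\otimes\sigma_\xi\le K\pi$, the condition $(\pi,s)$ forces $\dot\nu(b_\xi)>\beta/K$ for all $\xi<L$. But it also forces that these $L$ sets have null pairwise intersections, a contradiction.
\end{proof}

Thus $\BB$ is complete. As usual for such quotients, it adds a point $\mathbf x\in X$ that belongs exactly to those ground model Baire sets whose classes are in the generic filter. For $A\subset T$ in the ground model $V$, let
\[
\iR(A)=\{f(\mathbf x): f\in V\text{ is a Baire function supported in }A\},
\]
where the values of $f$ are reals, or objects coded by reals. By the ccc, every name for a real is given by countably many Baire sets, and hence by a Baire function. Therefore
\begin{equation}\label{e:support}
\parbox{0.85\textwidth}{every set of $\mu\ge\om$ reals of $V[\mathbf x]$ is contained in $\iR(e)$ for some $e\subset T$ with $e\in V$ and $|e|\le\mu$.}
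\end{equation}

\section{The generic reals}

Lemmas \ref{l:dom}, \ref{l:random} and \ref{l:capture} are statements about $V[\mathbf x]$. Each is proved by showing that the exceptional Baire sets belong to $\iJ$. For a random or Hausdorff node $t$ put $z^l_t(x)=x(t,0)^\frown\cdots{}^\frown x(t,l)$ and $z_t(x)=\bigcup_lz^l_t(x)\in2^\om$. Let $g_t(l)=|\mathbf x(t,l)|$.

\begin{lemma}\label{l:dom}
Let $t$ be a Hausdorff node. Then $g_t$ eventually dominates every member of $\iR(\dn t)\cap\om^\om$. If $A$ is closed and $t\notin A$, then no member of $\iR(A)$ eventually dominates $g_t$.
\end{lemma}

\begin{proof}
Let $f$ be supported in $\dn t$ and let $(\pi,s)\in\CC$. By a free step we may assume that $t\in u$ and that $f_t(x)\ge f(x)$ whenever $x|F\in\supp\pi$. By (S4), the condition then forces $\dot\nu\{x:f(x)(l)>|x(t,l)|\}\le2^{-l}$ whenever $(t,l)\notin F$. The Borel--Cantelli Lemma gives the first claim.

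Now let $f$ be supported in $A$, let $(\pi,s)\in\CC$, and let $(t,l)\notin F$. By a step in $A$, decide an $m$ with $\dot\nu\{x:f(x)(l)\ge m\}\le2^{-l}$. Then add $(t,l)$ with length at least $m$. So, generically, there are infinitely many $l$ for which $|x(t,l)|>f(x)(l)$ has probability at least $1-2^{-l}$.
\end{proof}

\begin{lemma}\label{l:random}
\begin{enumerate}[\upshape(a)]
\item Let $t$ be random, and let $(O_m)_{m\ge1}$ be a sequence of open subsets of $2^\om$, coded in $\iR(E_t)$, with $\lambda(O_m)\le2^{-m}$. Then $z_t(\mathbf x)\notin\bigcap_mO_m$.
\item Let $t$ be Hausdorff, and let $(U_l)\in\iR(E_t)$ be a sequence of clopen sets with $\lambda(U_l)\le2^{-(l+1)^3}$. Then the cylinder $[z^l_t(\mathbf x)]$ is contained in $U_l$ for only finitely many $l$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that the Baire functions defining these sequences satisfy the measure bounds everywhere. Put $w(l)=1$ in case (a) and $w(l)=l+1$ in case (b). Let $\nu$ be $\CC$-generic, and take $(\pi,s)$ in the generic filter with $t\in u$. Let $C$ be $2$ plus the total length of the strings in $\pi$. For $Y=\{t\}\times\{0,\dots,l\}$ and finite $Z\subset\overline{E_t}$, conditions (S1) and (S2) give $\delta_\nu(Y|Z)+1\le Cw(l)$.

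Let $U$ be a function of the coordinates in $Z$ whose values are clopen sets of measure at most $2^{-m}$, and let $\beta$ be the probability that $[z^l_t(x)]\subset U(x)$. Given $Z$, this event confines $Y$ to a proportion at most $2^{-m}$ of all tuples of strings of the right lengths. Conditioning on whether it occurs shows that $\delta_\nu(Y|Z)\ge m\beta-1$. Hence
\begin{equation}\label{e:test}
\nu\{x:[z^l_t(x)]\subset U(x)\}\le Cw(l)/m.
\end{equation}
By approximation in measure, \eqref{e:test} holds for all Baire functions $U$ with such values that are supported in $E_t$.

In case (b) the resulting bounds $C/(l+1)^2$ are summable. In case (a), apply \eqref{e:test} to the union of the cylinders of length $l+1$ contained in $O_m(x)$, and let $l\to\infty$. This gives $\nu\{x:z_t(x)\in O_m(x)\}\le C/m$.
\end{proof}

For the null nodes we need some preparation. The next lemma is a version of the standard second moment estimate for a set planted in random noise. A \emph{$p$-random} subset of a finite set contains each point independently with probability $p$.

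\begin{lemma}\label{l:noise}
Let $0<p<1$ and let $S$ be a $p$-random subset of a finite set $\Sigma$. Let $(\xi,Q_0,\dots,Q_e)$ be independent of $S$, where $\xi$ takes at most $a$ values and the $Q_i$ are random subsets of $\Sigma$ with $|Q_0\cup\dots\cup Q_i|\le q_i$. Let $0\le j\le e+1$, and suppose that $\Pr(\tau\in Q_i)\le\eta_i$ for all $\tau\in\Sigma$ and $j\le i\le e$. Then, with $Q=\bigcup_iQ_i$ and $q_{-1}=0$,
\[
\Inf(S\cup Q;\xi)\le q_{j-1}\log(1/p)+4a\sum_{i=j}^e\eta_iq_ip^{-q_i}.
\]
In particular, $\Inf(S\cup Q;\xi)\le q_e\log(1/p)$ always holds.
\end{lemma}

\begin{proof}
Given $\xi=z$, the law of $S\cup Q$ has density $g_z(U)=\mathbb E(1_{Q\subset U}\,p^{-|Q|}\mid z)$ with respect to the law of $S$. The mutual information is at most the average relative entropy of these conditional laws with respect to the law of $S$. So Jensen's inequality gives
\[
\Inf(S\cup Q;\xi)\le\sum_z\Pr(z)\log\mathbb E\,g_z(S)^2=\sum_z\Pr(z)\log\mathbb E\big(p^{-|Q\cap Q'|}\mid z\big),
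\]
where $(Q'_i)$ is a conditionally independent copy of $(Q_i)$.

Let $\mathcal E_i$ be the event that $Q_i$ meets $Q'_0\cup\dots\cup Q'_i$ or $Q'_i$ meets $Q_0\cup\dots\cup Q_i$. If $i$ is the largest index for which $\mathcal E_i$ occurs, then $|Q\cap Q'|\le q_i$. If no $\mathcal E_i$ with $i\ge j$ occurs, then $|Q\cap Q'|\le q_{j-1}$. For $i\ge j$ we have $\Pr(\mathcal E_i\mid z)\le2q_i\eta_i/\Pr(z)$. Thus
\[
\mathbb E\big(p^{-|Q\cap Q'|}\mid z\big)\le p^{-q_{j-1}}+\frac2{\Pr(z)}\sum_{i=j}^e\eta_iq_ip^{-q_i}.
\]
Finally, use $\log(\alpha+\beta)\le\log\alpha+2\beta$ for $\alpha\ge1$ and $\beta\ge0$.
\end{proof}

\begin{lemma}\label{l:capture}
If $N$ is a null node, then $\iR(D_N)\cap2^\om$ is $\lambda$-null in $V[\mathbf x]$.
\end{lemma}

\begin{proof}
We show that each member of this set lies in infinitely many of those sets $\mathbf x(N,k)$ that have measure at most $2^{-k}$. Let $\varphi\colon X\to2^\om$ be a Baire function supported in $D_N$. Let $(\pi,s)\in\CC$, where $s=(u,F,\eps,(f_t))$, and let $k\ge1$ be such that $v=(N,k)\notin F$. By genericity, it suffices to find a step $\rho^*\colon s\to s^*$ such that $s^*$ forces
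\begin{equation}\label{e:goal}
(\pi\otimes\rho^*\otimes\dot\nu)\{x:\varphi(x)\in x(v),\ \lambda(x(v))\le2^{-k}\}\ge1-3\cdot2^{-k}.
\end{equation}
We first construct a step in which $x(v)$ is independent noise. Then we enlarge $x(v)$ by a list of strings that contains an approximation to $\varphi$, and check that the result is still a step.

If $N$ is wide, let $A=\{y\in T:N\not<y\}$, and let $K$ be the set of Hausdorff nodes in $u\cap A$. Otherwise let $A=T$ and $K=\emptyset$. In both cases $A$ is closed and contains $D_N\cup\{N\}$. Let $O$ be the union of the random classes disjoint from $D_N$. Put
\[
d=|K|,\qquad p=4^{-k},\qquad q_0=|\supp\pi|,
\]
so that $\log(1/p)=2k$. Let $s_0$ be $s$ with $\eps$ replaced by $\eps p^{q_0}/4$.

\medskip\noindent\emph{The preliminary step.}
We construct steps $\rho_j\colon s_j\to s_{j+1}$ for $j=0,\dots,d$. Suppose that $s_j$, with set of nodes $u_j$, and $q_j$ are given. Choose integers $l_j$ (increasing with $j$) and $L_j$ such that
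\begin{equation}\label{e:lL}
2kq_j\le\frac{\eps l_j}4,\qquad\frac{1+2kq_j}{L_j}\le\frac\eps{2(d+1)}.
\end{equation}
Put each node of $u_j\cap O$ in a cycle with $L_j-1$ new nodes of its class, using disjoint cycles. This defines a permutation $\gamma_j$ for which the sets $\gamma_j^i(u_j\cap O)$, $i<L_j$, are disjoint. Now make the following steps.
\begin{enumerate}[(i)]
\item Pass to a $\gamma_j$-invariant state by Lemma \ref{l:sym}(a).
\item Go through $K$ in an order extending $<$. For each $t\in K$ use Lemma \ref{l:basic}(d) to add, as independent uniform strings, the coordinates $(t,l)$ with $l\le l_j$ that are still missing. Call these \emph{fresh} coordinates of $t$. The coordinates of lower nodes added along the way are not called fresh.
\item This part is performed only if $j=d$. Fix $m$ with $q_d2^{-m}\le p$, and identify subsets of $2^m$ with clopen sets. Add $v$ as an independent $p$-random subset of $2^m$. (It has not been added before, since no node of $K$ is above $N$.) Then, by a step in $A$, decide a function $\psi\colon X\to2^m$ of finitely many coordinates in $\overline{D_N}$ such that $\psi(x)\ne\varphi(x)|m$ has probability at most $2^{-k}$. The probability refers to the product of $\pi$, the blocks constructed so far, and $\dot\nu$. Such a $\psi$ can be found in $V$, because it may be taken constant outside a finite set of tuples. By further steps in $A$, add any missing coordinates on which $\psi$ depends.
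\item Pass to a $\gamma_j$-invariant state $s_{j+1}$ by Lemma \ref{l:sym}(a).
\end{enumerate}
Replace the product of the blocks from (ii)--(iv) by its average under $\gamma_j$, as in Lemma \ref{l:sym}(b). Let $\rho_j$ be the product of this average and the block from (i). Let $G_j$ be the set of coordinates of $\rho_j$ other than $v$, and let $G'_j\subset G_j$ be the part coming from (ii)--(iv). If $j<d$, put $a_j=|\supp(\rho_0\otimes\dots\otimes\rho_j)|$, and choose $\eta_j>0$ and an integer $q_{j+1}$ with
\begin{equation}\label{e:eta}
2^{d+2}a_j\eta_jq_jp^{-q_j}\le\frac\eps{4d},\qquad q_{j+1}\ge q_j+\frac{da_jq_j}{\eta_j}.
\end{equation}

Let $\rho=\rho_0\otimes\dots\otimes\rho_d$ and $s^*=s_{d+1}$, so that $\rho\colon s_0\to s^*$. Write $G=\bigcup_jG_j$ and $G_{<j}=\bigcup_{i<j}G_i$, and let $B_t$ be the set of all fresh coordinates of $t$. The permutations $\gamma_j$ fix $v$, the fresh coordinates and $\overline{D_N}$ pointwise. So, after the averaging, $\psi$ is still forced to approximate $\varphi|m$ as in (iii), and $v$ and each fresh coordinate are still independent of all other coordinates. The order chosen in (ii) ensures that
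\begin{equation}\label{e:low}
G\cap(\{t\}\times\{0,\dots,l_j\})\subset G_{<j}\cup(B_t\cap G_j)\qquad(t\in K,\ j\le d).
\end{equation}

\medskip\noindent\emph{The list.}
We define sets $P_M(y)\subset2^m$ for $M\subset K$ and $y\in X_G$, by recursion on $|M|$. Let
\[
P_\emptyset(y)=\{\psi(a,y):a\in\supp\pi\}.
\]
For $|M|=j$ and $t\in K\setminus M$, let $P^t_M(y)$ be the set of strings that belong to $P_M$ with probability at least $\eta_j$ when the coordinates of $y$ in $B_t$ are resampled and the others are kept. For $|M|=j+1$ let
\[
P_M(y)=\bigcup_{t\in M}\ \bigcup_{y'}P^t_{M\setminus\{t\}}(y'),
\]
where $y'$ runs over the points obtained from $y$ by substituting an element of $\supp(\rho_0\otimes\dots\otimes\rho_j)$ for $y|G_{<j+1}$. By induction and \eqref{e:eta}, $\sum_{|M|\le j}|P_M(y)|\le q_j$, and
\begin{equation}\label{e:dep}
P_M\text{ depends only on the coordinates in }\overline{D_N}\setminus\Big(G_{<|M|}\cup\bigcup_{t\in M}B_t\Big).
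\end{equation}

Define $\rho^*$ as follows. Choose $y\in X_G$ according to $\rho$, choose an independent $p$-random set $S\subset2^m$, and give $v$ the value
\[
U=S\cup\bigcup_{M\subset K}P_M(y).
\]
Then $\rho^*$ and $\rho$ have the same marginal on $G$, and $\rho^*\le p^{-q_d}\rho$. Almost surely $\psi\in U$, and $\mathbb E\lambda(U)\le2p$. So \eqref{e:goal} follows from Markov's inequality and the choice of $\psi$.

It remains to show that $\rho^*\colon s\to s^*$.

\medskip\noindent\emph{Conditions \textup{(S3)} and \textup{(S4)}.}
(S3) holds since $\supp\rho^*\subset\supp\rho$. If $N$ is wide, then $G$ contains no coordinate of a Hausdorff node above $N$, so the events in (S4) do not involve $v$. Otherwise $d=0$ and $\rho^*\le p^{-q_0}\rho$, so (S4) follows from the choice of $s_0$.

\medskip
In (S1) and (S2) we have $\eps-\eps^*\ge3\eps/4$. If $N\notin E_t$, the left-hand sides are the same for $\rho^*$ and $\rho$. So we only consider $t\in u$ with $N\in E_t$. Put $Z=G\cap\overline{E_t}$. Below, $\delta$ and $\Inf$ refer to $\rho^*$. In applying Lemma \ref{l:noise} we use that taking the union with a fixed set cannot increase mutual information.

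\medskip\noindent\emph{Condition \textup{(S1)}.}
Let $t$ be random. Then $[t]\subset O$ by (F1) and (F2). Put $Y_j=G_j\cap\overline{[t]\cap u}$ and $W_j=G\setminus G'_j$. The coordinates added in (i) belong to nodes outside $u_j$, so $Y_j\subset G'_j$. The sets $\gamma_j^iY_j$, $i<L_j$, are disjoint; let $\widetilde Y_j$ be their union.

The set $Z\cap G'_j$ is $\gamma_j$-invariant. By \eqref{e:dep}, so is the joint law of $G'_j$ and $U$ given any value of $W_j$. Superadditivity and \eqref{e:info} therefore give
\[
L_j\,\delta(Y_j|Z\cup W_j\cup\{v\})\le\delta(\widetilde Y_j|Z\cup W_j\cup\{v\})\le\delta(\widetilde Y_j|Z\cup W_j)+\Inf(U;G'_j|W_j).
\]
The first term on the right is at most $1$, by the independence of $G'_j$ and $W_j$ and by (S1) for the averaged step. The second is at most $2kq_j$ by Lemma \ref{l:noise}, since $W_j$ determines every $P_M$ with $|M|>j$. By the chain rule and \eqref{e:lL},
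\[
\delta\Big(\bigcup_jY_j\,\Big|\,Z\cup\{v\}\Big)\le\sum_{j\le d}\delta(Y_j|Z\cup W_j\cup\{v\})\le\frac\eps2.
\]

\medskip\noindent\emph{Condition \textup{(S2)}.}
Let $t$ be Hausdorff, and let $Y=G\cap(\{t\}\times\{0,\dots,l\})$. Since $\rho$ is a step from $s_0$, we have $\delta(Y|Z)\le\eps(l+1)/4$. By \eqref{e:info} it suffices to prove
\begin{equation}\label{e:leak}
\Inf(U;Y|Z)\le\eps(l+1)/4.
\end{equation}
Suppose first that $t\notin K$. If $N$ is wide, then $Y=\emptyset$. Otherwise $D_N\subset E_t$ by (F3), so $Z$ determines the list. In both cases the left-hand side is zero.

Now let $t\in K$. If $l>l_d$, then $\Inf(U;Y|Z)\le\Inf(U;G)\le2kq_d$, and \eqref{e:lL} applies. Otherwise let $j$ be least with $l\le l_j$, and put
\[
Y'=G_{<j}\cup(B_t\cap G_j),\qquad W=G\setminus(G_{<j}\cup B_t).
\]
Then $Y\subset Y'$ by \eqref{e:low}, $Z\subset Y'\cup W$, and $Y'$ is independent of $W$. Hence
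\[
\Inf(U;Y|Z)\le\Inf(U;Y'|Z\cap W)\le\Inf(U,W;Y'|Z\cap W)=\Inf(U;Y'|W).
\]
Condition on a value of $W$. By \eqref{e:dep}, the set $C=\bigcup\{P_M:t\in M,\ |M|\ge j\}$ is then constant. Put $Q_i=\bigcup_{|M|=i}P_M\setminus C$, and note that $Q_d=\emptyset$.

Let $j\le i<d$, $|M|=i$ and $t\notin M$. The only remaining randomness in $P_M$ comes from $B_t$, and $P^t_M\subset P_{M\cup\{t\}}\subset C$. So a string outside $C$ belongs to $P_M$ with probability less than $\eta_i$. Thus each string belongs to $Q_i$ with probability at most $2^d\eta_i$. Also, $Y'$ takes at most $a_i$ values. Lemma \ref{l:noise}, \eqref{e:lL} and \eqref{e:eta} now yield
\[
\Inf(U;Y'|W)\le2kq_{j-1}+\sum_{j\le i<d}2^{d+2}a_i\eta_iq_ip^{-q_i}\le\frac{\eps l}4+\frac\eps4,
\]
where $q_{-1}=0$. This is \eqref{e:leak}.
\end{proof}

\section{The model with prescribed values}

\begin{theorem}\label{t:main}
Let $\theta_0,\theta_1,\theta_2,\theta_3$ be uncountable regular cardinals with $\theta_0\le\min(\theta_1,\theta_2)$, and let $\ka=\ka^\om\ge\max(\theta_1,\theta_2,\theta_3)$. If $\theta_3>\theta_2$, assume also that $\ka^{<\theta_3}=\ka$. Then there is a ccc extension in which
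\[
\bb=\theta_0,\qquad\cov(\iN)=\theta_1,\qquad\dd=\theta_2,\qquad\non(\iN)=\theta_3,
\]
and $\cov(\iN^h_n)=\cc=\ka$ for every $n$ and every $n$-large gauge $h$.
\end{theorem}

\begin{proof}
\emph{The frame.} Each node $y$ has a position $(y_0,y_1,y_2,y_3)\in\theta_0\times\theta_1\times\theta_2\times\theta_3$ and a label $\ell(y)\subset\ka$. At every position we place
\begin{itemize}
\item one class of random nodes and one \emph{principal} null node, all labelled $\emptyset$;
\item a Hausdorff node labelled $\{\alpha\}$ for each $\alpha<\ka$;
\item if $\theta_3>\theta_2$, an \emph{extra} null node labelled $a$ for each $a\in[\ka]^{<\theta_3}$.
\end{itemize}
Let $\Delta=\{0,2,3\}$ if $\theta_0<\theta_3\le\theta_2$, and $\Delta=\{0,2\}$ otherwise. Put $y<z$ if $y_i<z_i$ for all $i\in\Delta$. Define a second relation by
\[
y\prec z\iff\begin{cases}y_1<z_1\text{ and }y_3<z_3,&\text{if }\theta_3\le\theta_1,\\ y_1<z_1\text{ or }y_3<z_3,&\text{if }\theta_1<\theta_3.\end{cases}
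\]
Finally, set
\[
\begin{array}{ll}
E_t=\{y\notin[t]:t\not\prec y\}&\text{for random }t,\\
E_t=\{y:\ell(t)\cap\ell(y)=\emptyset\}&\text{for Hausdorff }t,\\
D_N=\{y:y\prec N,\ N\not<y\}&\text{for principal }N,\\
D_N=\{y:y\prec N,\ \ell(y)\subset\ell(N)\}&\text{for extra }N.
\end{array}
\]
Conditions (F1) and (F2) are clear. Principal nodes are wide, and extra nodes have the other property in (F3). Force with the corresponding algebra $\BB$. Since $|T|=\ka$, we have $|\BB|\le\ka^\om=\ka$, and so $\cc\le\ka$ in the extension. By \eqref{e:support}, we may argue about sets of nodes $e\in V$ in place of sets of reals.

\medskip\noindent\emph{The values of $\bb$ and $\dd$.}
We use Lemma \ref{l:dom}. Note that $\theta_0\le\theta_i\le\theta_2$ for $i\in\Delta$. Every set of fewer than $\theta_0$ nodes lies below a Hausdorff node, so $\bb\ge\theta_0$. Choosing one Hausdorff node $t$ for each value of $(t_i)_{i\in\Delta}$ gives a dominating family, so $\dd\le\theta_2$.

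For $i\in\{0,2\}$ and $\xi<\theta_i$ the set $\{y:y_i<\xi\}$ is closed. Fewer than $\theta_2$ nodes are contained in such a set with $i=2$, so $\dd\ge\theta_2$. Choosing one Hausdorff node $t$ for each value of $t_0$ gives an unbounded family, so $\bb\le\theta_0$.

\medskip\noindent\emph{The inequalities $\cov(\iN)\ge\theta_1$ and $\non(\iN)\le\theta_3$.}
We use Lemma \ref{l:random}(a). Let $|e|<\theta_1$. There is a random node $t$ whose position exceeds those in $e$ in entry $1$ and, if $\theta_1<\theta_3$, also in entry $3$. Then $e\subset E_t$. Hence $\cov(\iN)\ge\theta_1$.

Choose one random node $t$ for each value of $t_3$ if $\theta_3\le\theta_1$, and for each value of $(t_1,t_3)$ otherwise. Every countable $e$ is contained in $E_t$ for one of these $\theta_3$ nodes. So the corresponding reals $z_t(\mathbf x)$ form a non-null set.

\medskip\noindent\emph{The inequalities $\cov(\iN)\le\theta_1$ and $\non(\iN)\ge\theta_3$.}
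We use Lemma \ref{l:capture}. Choose one principal node $N$ for each value of $(N_0,N_1,N_3)$ if $\theta_3\le\theta_1$, and for each value of $(N_0,N_1)$ otherwise. Every countable $e$ is contained in $D_N$ for one of these $\theta_1$ nodes. So the corresponding nullsets cover $2^\om$.

Let $|e|<\theta_3$. Choose a position that exceeds those in $e$ in every entry $i$ with $\theta_i\ge\theta_3$. All nodes $N$ at this position satisfy $y\prec N$ for $y\in e$. If $\theta_3\le\theta_2$, then $y_2<N_2$ for $y\in e$, so $e\subset D_N$ for the principal node. Otherwise $e\subset D_N$ for the extra node labelled $\bigcup_{y\in e}\ell(y)$; this set has size less than $\theta_3$ by regularity. Hence $\non(\iN)\ge\theta_3$.

\medskip\noindent\emph{The Hausdorff measures.}
Work in the extension, and let $h$ be $n$-large. Choose $j_0<j_1<\cdots$ such that
\[
2^{-nj}\le2^{-(l+1)^3}h(2^{-j})\qquad\text{for all }j\ge j_l.
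\]
Let $\Phi\colon2^\om\to[0,1]^n$ be the usual map that takes the cylinders of length $nj$ onto the closed dyadic cubes of side $2^{-j}$.

Let $H\in\iN^h_n$. Cover $H$ by sets with diameters in $(0,1]$ and with $\sum h(\diam)<\infty$, so that each point is covered infinitely often. A set with diameter in $[2^{-j},2^{-j+1})$ meets at most $4^n$ dyadic cubes of side $2^{-j}$. We thus get families $\mathcal C_j$ of cylinders of length $nj$ with $\sum_j|\mathcal C_j|h(2^{-j})<\infty$, such that each point of $\Phi^{-1}(H)$ lies in $\bigcup\mathcal C_j$ for infinitely many $j$. After discarding finitely many families, the sum is at most $1$. Let $U^H_l$ be the union of the cylinders in the $\mathcal C_j$ with $j_l\le j<j_{l+1}$. Then $\lambda(U^H_l)\le2^{-(l+1)^3}$, the set $U^H_l$ depends only on the first $nj_{l+1}$ digits, and $\Phi^{-1}(H)\subset\limsup_lU^H_l$.

Now let fewer than $\ka$ sets $H\in\iN^h_n$ be given. Choose $e$ with $|e|<\ka$ such that $\iR(e)$ contains $(nj_{l+1})_l$ and all the sequences $(U^H_l)_l$. Each label has size less than the regular cardinal $\theta_3\le\ka$, so some $\alpha<\ka$ occurs in no label of a node of $e$. Take a Hausdorff node $t$ labelled $\{\alpha\}$ that lies above a countable set supporting $(nj_{l+1})_l$. Then $e\subset E_t$.

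By Lemma \ref{l:dom}, $|z^l_t(\mathbf x)|\ge nj_{l+1}$ for all large $l$. For these $l$, the relation $z_t(\mathbf x)\in U^H_l$ is equivalent to $[z^l_t(\mathbf x)]\subset U^H_l$. By Lemma \ref{l:random}(b) this happens only finitely often for each $H$. So $\Phi(z_t(\mathbf x))$ lies in none of the given sets. Therefore $\ka\le\cov(\iN^h_n)\le\cc\le\ka$.
\end{proof}

Theorem \ref{t:ES} is the case $\theta=\om_1$, $\ka=\om_2$ of the following.

\begin{corollary}
If $\theta$ is uncountable and regular and $\ka=\ka^\om\ge\theta$, then in some ccc extension $\bb=\cov(\iN)=\dd=\non(\iN)=\theta$ and $\cov(\iN^r_n)=\cc=\ka$ for all $0<r<n$.
\end{corollary}

For an ideal $\iI$ on $\RR$, let $(*)_\iI$ say that $\RR$ has an ordering all of whose proper initial segments are in $\iI$. Humke and Laczkovich asked whether $(*)_\iN$ can hold while $(*)_{\iN^{1/2}_1}$ fails, and \cite[Corollary 3.4]{ES} shows that it can.

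\begin{corollary}
It is consistent, with arbitrarily large continuum, that $(*)_\iN$ holds and $(*)_{\iN^h_1}$ fails for every $1$-large gauge $h$.
\end{corollary}

\begin{proof}
As recorded in \cite[Section 1]{ES}, $\add(\iI)=\cov(\iI)$ implies $(*)_\iI$, which in turn implies $\cov(\iI)\le\non(\iI)$. Take $\theta_0=\theta_1=\om_1$ and $\theta_3<\ka$. Then $\add(\iN)=\cov(\iN)$, while $\non(\iN^h_1)\le\non(\iN)<\cov(\iN^h_1)$.
\end{proof}

\begin{remark}
If $h$ is $n$-large, then so is $h'(a)=\sqrt{a^nh(a)}$, and every set of $\sigma$-finite $\iH^h$-measure is $\iH^{h'}$-null. So in the models of Theorem \ref{t:main} fewer than $\cc$ sets of $\sigma$-finite $\iH^h$-measure do not cover $\RR^n$ either.
\end{remark}

\section{Further results}\label{s:further}

We now check that Theorem \ref{t:main} is sharp. The arguments are adaptations of standard ones for the null ideal; compare \cite[Chapters 2 and 5]{BJ}.

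\begin{proposition}\label{p:sharp}
The following hold in $ZFC$.
\begin{enumerate}[\upshape(a)]
\item If a gauge $h$ is not $n$-large, then $\cov(\iN^h_n)\le\cov(\iN)$.
\item If $\cov(\iN^h_1)=\cc$ for every $1$-large gauge $h$, then $\bb\le\cov(\iN)$ and $\non(\iN)\le\max(\dd,\cf\cc)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) There are $a_i\to0$ with $h(a_i)\le Ca_i^n$. Covering by cubes of diameter $a_i$ shows that the $\iH^h$-measure of a cube is at most a constant times its volume. Hence all Lebesgue nullsets are in $\iN^h_n$.

(b) For $g\in\om^\om$ consider the $1$-large gauge $h_g(a)=\sum_k\min(a,2^{-k-g(k)})$, and put $\iI_g=\iN^{h_g}_1$. If $g\le^*g'$, then $h_{g'}\le2h_g$ near $0$, so $\iI_g\subset\iI_{g'}$.

Every Lebesgue nullset belongs to some $\iI_g$. Indeed, cover each of its points infinitely often by intervals of lengths $a_i$ with $\sum a_i<\infty$. Choose $g$ with $\sum_i\min(a_i,2^{-k-g(k)})\le2^{-k}$ for all $k$. Then $\sum_ih_g(a_i)<\infty$.

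If $\cov(\iN)<\bb$, then one $\iI_g$ contains a covering family of size $\cov(\iN)<\cc$, contrary to the assumption.

For the second inequality, enumerate the Borel members of $\iI_g$ as $B_\alpha$, $\alpha<\cc$. For each $\alpha$ in a cofinal set of size $\cf\cc$, pick a point outside $\bigcup_{\beta\le\alpha}B_\beta$. Since $\iI_g$ has a Borel basis, these points form a set $Y_g\notin\iI_g$. The union of the $Y_g$ over a dominating family is in no $\iI_g$, so it is not Lebesgue null.
\end{proof}

\begin{corollary}
Assume $GCH$. Let $\theta_0,\dots,\theta_3$ be uncountable regular cardinals and let $\ka\ge\max_i\theta_i$. A ccc extension as in the conclusion of Theorem \ref{t:main} exists if and only if
\[
\cf\ka>\om,\qquad\theta_0\le\min(\theta_1,\theta_2),\qquad\theta_3\le\max(\theta_2,\cf\ka).
\]
\end{corollary}

\begin{proof}
Necessity follows from K\"onig's theorem, $\bb\le\dd$ and Proposition \ref{p:sharp}(b). For sufficiency, note that under $GCH$ we have $\ka^{<\theta}=\ka$ whenever $\theta\le\cf\ka$, and apply Theorem \ref{t:main}.
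\end{proof}

\section{Open problems}

Our construction does not prescribe the additivity of the null ideal.

\begin{problem}
Is it consistent that $\om_1<\add(\iN)$ and $\max(\cov(\iN),\dd,\non(\iN))<\cov(\iN^r_n)$?
\end{problem}

The continuum may be singular in Theorem \ref{t:main}, but the other four cardinals were assumed to be regular.

\begin{problem}
Which singular values of $\cov(\iN)$, $\dd$ and $\non(\iN)$ are possible when $\cov(\iN^h_n)=\cc$ for all $n$-large gauges $h$?
\end{problem}

\end{document}
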